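\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oD}{\overline{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{The Sharp Graham Theorem on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham proved that an invariant harmonic function of class $C^n$ on the closed unit ball of $\C^n$ is pluriharmonic. We find the optimal boundary regularity for this rigidity on every irreducible bounded symmetric domain. On a domain of tube type, $C^1$ regularity suffices, whatever the dimension and the rank. On a non-tube domain with multiplicity $b$, it suffices that the derivatives of order $b$ have modulus of continuity $o(\delta\log(1/\delta))$. Both conditions are sharp: the Poisson--Szeg\H{o} integral of every smooth function is Lipschitz in the first case, and has derivatives of order $b$ with modulus $O(\delta\log(1/\delta))$ in the second.
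\end{abstract}
\keywords{Invariant harmonic, bounded symmetric domains, pluriharmonic, Poisson--Szeg\H{o} kernel}
\subjclass[2020]{Primary 32M15; Secondary 31C10, 32A50, 35J70}
\maketitle

\section{Introduction}

\noindent Let $D\subset\C^d$ be a bounded domain and let $\Delta_D$ be the Laplace--Beltrami operator of its Bergman metric. A function $u\in C^2(D)$ is \emph{invariant harmonic} if $\Delta_Du=0$. Pluriharmonic functions have this property. Since $\Delta_D$ degenerates at the boundary, smooth boundary data need not produce solutions that are smooth on $\oD$. On the unit ball $B_n$, Graham \cite{G} found that the smooth solutions are only the obvious ones.

\begin{theorem}[Graham]\label{t1.1}
An invariant harmonic function of class $C^n(\overline{B_n})$ is pluriharmonic.
\end{theorem}

Graham and Lee \cite{GL} studied this phenomenon on strictly pseudoconvex domains, and Li and Simon \cite{LS} studied it on the polydisc. We are concerned with irreducible bounded symmetric domains $D\subset\C^d$ in their Harish-Chandra realization. Such a domain has a rank $r$ and multiplicities $a\ge1$, $b\ge0$ (we take $a=2$ when $r=1$), and
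\begin{equation}\label{e1.1}
\kappa:=\frac dr=1+b+\frac a2(r-1).
\end{equation}
It is of tube type exactly when $b=0$. In the following list, $\mathbf{II}$ denotes symmetric and $\mathbf{III}$ skew-symmetric matrices.
\[
\begin{array}{c|ccccccc}
 &\mathbf{I}(m,n),\ m\le n&\mathbf{II}(n)&\mathbf{III}(2k)&\mathbf{III}(2k+1)&\mathbf{IV}(n),\ n\ge3&\mathbf{V}&\mathbf{VI}\\ \hline
r&m&n&k&k&2&2&3\\
b&n-m&0&0&2&0&4&0\\
\kappa&n&\frac{n+1}2&2k-1&2k+1&\frac n2&8&9
\end{array}
\]
Let $S$ be the \v{S}ilov boundary of $D$, let $\sigma$ be its invariant probability measure, and let $h$ be the generic norm. The Poisson--Szeg\H{o} integral of $f\in C(S)$ is \cite{Hua,Ko}
\begin{equation}\label{e1.2}
P[f](z)=\int_S\frac{h(z,z)^\kappa}{|h(z,\zeta)|^{2\kappa}}f(\zeta)\,d\sigma(\zeta),\qquad z\in D.
\end{equation}

Bonami, Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ} proved a Graham theorem for bounded Hua-harmonic functions on tube domains, with a number of derivatives depending on the dimension and the rank. Chen and Li \cite{CL} treated $\mathbf{I}(m,n)$, $\mathbf{II}(n)$ and $\mathbf{III}(2k)$. They assume $u\in C^\kappa(\oD)$ when $\kappa$ is an integer, and $u\in C^{\kappa+\varepsilon}(\oD)$ otherwise. Xiao \cite{X} studied pluriharmonicity on complex manifolds in the boundary of classical domains. The strongest result known to us is that of Chen and Liu \cite[Corollary 1.2]{CLiu}, which covers all irreducible domains. Its hypothesis is $C^\kappa$, respectively $C^{\kappa+\varepsilon}$, for tube type, and $C^{b+1}$ for non-tube type. The purpose of this paper is to determine the optimal hypothesis.

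We write $u\in C^k(\oD)$ if the derivatives of $u$ of order at most $k$ extend continuously to $\oD$, and we put
\[
\omega_k(u,\delta)=\sup\{|\nabla^ku(z)-\nabla^ku(w)|:z,w\in D,\ |z-w|\le\delta\}.
\]
Our main result is the following.

\begin{theorem}\label{t1.2}
Let $D$ be an irreducible bounded symmetric domain and let $u$ be invariant harmonic in $D$.
\begin{enumerate}
\item[(i)] If $D$ is of tube type and $u\in C^1(\oD)$, then $u$ is pluriharmonic.
\item[(ii)] If $D$ is not of tube type, $u\in C^b(\oD)$ and $\omega_b(u,\delta)=o(\delta\log(1/\delta))$ as $\delta\to0$, then $u$ is pluriharmonic. This applies in particular to $u\in C^{b,1}(\oD)$.
\end{enumerate}
\end{theorem}

The next theorem shows that both parts are sharp.

\begin{theorem}\label{t1.3}
Let $D$ be an irreducible bounded symmetric domain, $f\in C^\infty(S)$ and $u=P[f]$.
\begin{enumerate}
\item[(i)] If $D$ is of tube type, then $u$ is Lipschitz on $\oD$.
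\item[(ii)] If $D$ is not of tube type, then $u\in C^b(\oD)$ and $\omega_b(u,\delta)=O(\delta\log(1/\delta))$.
\item[(iii)] If $D$ is not the disc and $f(\zeta)=|\ip\zeta c|^2$ for a primitive tripotent $c$, then $u$ is not pluriharmonic.
\end{enumerate}
\end{theorem}

\begin{remark}
For tube type, Theorem \ref{t1.2} replaces the exponent $d/r$ of \cite{CL,CLiu} by $1$. For non-tube type the exponent $b+1$ is due to Chen and Liu; what is added here is the exact endpoint and its optimality. For the ball, that endpoint is implicit in Graham's expansion. The assumptions in \cite{CL} are described there as sharp, but Theorem \ref{t1.2} lowers them whenever $r\ge2$.
\end{remark}

The proof of Theorem \ref{t1.2} restricts $u$ to the smallest nontrivial faces of $\oD$, which are balls of dimension $b+1$. The use of boundary faces goes back to \cite{X}, the reduction to the origin is taken from \cite{CL}, and projection onto isotypic components is used in \cite{G,CLiu}. For tube type the faces are discs, so a single face gives no obstruction. The new point is that many discs meet at each point of $S$, and the derivatives along them must come from one linear functional.

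Section 2 collects properties of the Poisson--Szeg\H{o} kernel and of the faces. Theorem \ref{t1.3} is proved in Section 3 and Theorem \ref{t1.2} in Section 4; these two sections are independent. Section 5 deals with reducible domains.

\section{The Poisson--Szeg\H{o} Kernel and Boundary Faces}

\noindent We first recall standard facts from \cite{Lo1,Lo2,FK}. Let $G$ be the identity component of $\operatorname{Aut}(D)$ and let $K$ be the stabilizer of $0$, with Lie algebra $\mathfrak k$. Elements of $G$ extend holomorphically across $\oD$ and preserve $S$. The space $Z=\C^d$ carries a Jordan triple product $\{x,y,z\}=L(x,y)z$, conjugate linear in $y$, and we put $Q(x)y=\frac12\{x,y,x\}$. A tripotent is an element with $Q(c)c=c$. Its Peirce spaces $Z_k(c)$, $k=0,1,2$, are the eigenspaces of $L(c,c)$, and $\Pi_k(c)$ are the corresponding projections. The $K$-invariant inner product is normalized so that primitive tripotents have length one. We write $(x\otimes y^*)z=\ip zy x$.

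A \emph{frame} is an ordered system $c_1,\dots,c_r$ of orthogonal primitive tripotents. The group $K$ is transitive on frames, and $S$ is the set of sums of frames. A frame gives the joint Peirce decomposition
\[
Z=\bigoplus_{0\le i\le j\le r}Z_{ij},\qquad Z_{00}=0,\quad Z_{jj}=\C c_j,\quad \dim Z_{0j}=b,\quad\dim Z_{ij}=a\quad(1\le i<j).
\]
Put $z(t)=\sum t_jc_j$ for $t\in\mathbb R^r$. Every $z\in Z$ has the form $kz(t)$ with $k\in K$, and $D$ is the unit ball of the norm $\|z\|=\max|t_j|$. For $e\in S$ we have $Z_0(e)=0$, and $Z_2(e)$ is the complexification of a Euclidean Jordan algebra $V_e$. The elements of $V_e$ are the real combinations of frames with sum $e$.

The generic norm $h(x,y)=1-\ip xy+\cdots$ is a polynomial in $(x,\bar y)$ whose terms have equal degrees in $x$ and $\bar y$. It has no zeros on $\oD\times D$. If $x^y$ denotes the quasi-inverse, then $h(x,y)x^y$ is a polynomial in $(x,\bar y)$, and
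\begin{equation}\label{e2.1}
h(x,y+y')=h(x,y)h(x^y,y'),\qquad h(x,wc)=1-\bar w\ip xc
\end{equation}
for $c$ primitive and $w\in\C$. For $z\in D$ the M\"obius transformation
\begin{equation}\label{e2.2}
g_z(x)=z+\mathcal B(z,z)^{1/2}x^{-z}
\end{equation}
belongs to $G$. Here $\mathcal B$ is the Bergman operator, and $\mathcal B(z(t),z(t))$ acts on $Z_{ij}$ as $(1-t_i^2)(1-t_j^2)$, with $t_0=0$.

The integral $P[f]$ is invariant harmonic, $P$ reproduces holomorphic polynomials, and
\begin{equation}\label{e2.3}
P[f](g0)=\int_Sf(g\zeta)\,d\sigma(\zeta),\qquad P[f\circ g]=P[f]\circ g\qquad(g\in G).
\end{equation}

\begin{proposition}\label{p2.1}
If $u\in C(\oD)$ is invariant harmonic and $f=u|_S$, then $u=P[f]$. For any $f\in C(S)$, the part of bidegree $(1,1)$ in the Taylor expansion of $P[f]$ at $0$ is
\begin{equation}\label{e2.4}
\kappa^2\Big\langle\Big(A_f-\frac{\tr A_f}{d}I\Big)z,z\Big\rangle,\qquad\text{where }A_f=\int_Sf(\zeta)\,\zeta\otimes\zeta^*\,d\sigma(\zeta).
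\end{equation}
Thus the complex Hessian of $P[f]$ vanishes at $0$ if and only if $A_f\in\C I$.
\end{proposition}

\begin{proof}
By Furstenberg's theorem \cite{Fu}, a bounded solution of the Laplace--Beltrami equation on $G/K$ satisfies $u(g0)=\int_Ku(gkz)\,dk$ for all $g\in G$ and $z\in D$. Letting $z$ tend to a point of $S$ and using \eqref{e2.3}, we get $u=P[f]$. The $(1,1)$-part of the kernel in \eqref{e1.2} is $\kappa^2|\ip z\zeta|^2-\kappa|z|^2$, and $\tr A_f=r\int f\,d\sigma$. This gives \eqref{e2.4}.
\end{proof}

Fix a primitive tripotent $c$. Write $x=\lambda c+x_1+x_0$, with $\lambda=\lambda(x)=\ip xc$ and $x_k\in Z_k(c)$. For real $t$,
\begin{equation}\label{e2.5}
\begin{split}
x^{-tc}&=\frac{\lambda c+x_1}{1+t\lambda}+x_0-\frac{t\,Q(x_1)c}{1+t\lambda},\\
g_{tc}(x)&=\frac{(\lambda+t)c+\sqrt{1-t^2}\,x_1}{1+t\lambda}+x_0-\frac{t\,Q(x_1)c}{1+t\lambda},
\end{split}
\end{equation}
and $Q(x_1)c\in Z_0(c)$. If $r\ge2$, then $D'=D\cap Z_0(c)$ is an irreducible domain of rank $r-1$ with the same multiplicities. We mark the objects attached to it with a prime. For $z'\in Z_0(c)$ one has $h(x,z')=h'(x_0,z')$.

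The distribution of $\lambda$ under $\sigma$ is rotation invariant, so $\lambda\ne-1$ almost everywhere on $S$. At such points put
\[
\pi(\zeta)=\zeta_0-\frac{Q(\zeta_1)c}{1+\lambda}.
\]
By \eqref{e2.5}, $g_{tc}(\zeta)\to c+\pi(\zeta)$ as $t\uparrow1$. Hence $\pi(\zeta)\in S'$. The stabilizer of $c$ in $K$ preserves $\lambda$, commutes with $\pi$ and is transitive on $S'$. By uniqueness of the invariant measure on $S'$,
\begin{equation}\label{e2.6}
\int_S\psi(\lambda(\zeta))\varphi(\pi(\zeta))\,d\sigma=\int_S\psi(\lambda(\zeta))\,d\sigma\int_{S'}\varphi\,d\sigma'
\end{equation}
for all Borel functions $\psi,\varphi\ge0$. For the classical compact groups, factorizations of this kind appear in Neretin \cite{Ne}.

The next statement is classical; we include the short proof. If $c'$ is a tripotent of rank $r-1$, then $D\cap Z_0(c')$ is the Euclidean unit ball of the $(b+1)$-dimensional space $Z_0(c')$.

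\begin{proposition}\label{p2.2}
Let $u\in C(\oD)$ be invariant harmonic and let $c'$ be a tripotent of rank $r-1$. Then $u(c'+\cdot)$ is invariant harmonic on the ball $D\cap Z_0(c')$.
\end{proposition}

\begin{proof}
There is nothing to prove for $r=1$. Let $r\ge2$, let $c$ be primitive and let $z'\in D'$. By \eqref{e2.2}, $g_{z'}(tc)=tc+z'$ and $g_{z'}(c+\eta)=c+g'_{z'}(\eta)$ for $\eta\in S'$. Proposition \ref{p2.1}, \eqref{e2.3} and \eqref{e2.6} give
\[
u(c+z')=\lim_{t\uparrow1}\int_Su(g_{z'}g_{tc}\zeta)\,d\sigma(\zeta)=\int_{S'}u(c+g'_{z'}\eta)\,d\sigma'(\eta).
\]
So $u(c+\cdot)\in C(\overline{D'})$ is a Poisson--Szeg\H{o} integral on $D'$. The result follows by induction on $r$.
\end{proof}

We need an estimate of Forelli--Rudin type (compare \cite{FK90}). Put
\[
H_\zeta(t)=h(\zeta,-z(t)),\qquad\zeta\in S,\ t\in(-1,1)^r,
\]
and let $F$ denote the Gauss hypergeometric function.

\begin{lemma}\label{l2.3}
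For a primitive $c$ one has $\int_S|\ip\zeta c|^{2k}d\sigma=k!/(\kappa)_k$. Moreover, with $\tau=\min_j|t_j|$,
\begin{equation}\label{e2.7}
\int_S|H_\zeta(t)|^{-s}d\sigma(\zeta)\le C_s\begin{cases}1,&0\le s<b+1,\\ \log\dfrac2{1-\tau},&s=b+1,\\ (1-\tau)^{b+1-s},&b+1<s<b+1+a/2.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By rotation invariance, for $|t|<1$,
\[
\int_S|1+t\lambda|^{-s}d\sigma=\sum_{k\ge0}\frac{(s/2)_k^2}{k!^2}\,t^{2k}\int_S|\lambda|^{2k}d\sigma.
\]
For $s=2\kappa$ the left side equals $(1-t^2)^{-\kappa}$, because $P[1]=1$. This gives the moments, and hence
\begin{equation}\label{e2.8}
\int_S|1+t\lambda|^{-s}d\sigma=F(s/2,s/2;\kappa;t^2).
\end{equation}
We claim that for $0\le s<b+1+a/2$ the integral in \eqref{e2.7} is at most $C_sF(s/2,s/2;b+1;\tau^2)$. The behavior of $F$ at $1$ then gives \eqref{e2.7}.

For $r=1$ the claim is \eqref{e2.8}. Let $r\ge2$. Relabel so that $|t_r|=\tau$, and put $c=c_1$ and $z'=\sum_{j\ge2}t_jc_j$. The integral
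\[
J(w)=\int_S|h(\zeta,-wc-z')|^{-s}d\sigma(\zeta),\qquad|w|\le1,
\]
depends only on $|w|$, since $\exp(i\theta L(c,c))\in K$ rotates $c$ and fixes $z'$. By \eqref{e2.1}, $h(\zeta,-wc-z')$ is affine in $\bar w$, and it has no zeros for $|w|<1$. The circular means of $|h|^{-s}$ are therefore nondecreasing in $|w|\in[0,1]$. Hence $J(t_1)\le J(1)$.

By \eqref{e2.1} and \eqref{e2.5}, $h(\zeta,-c-z')=(1+\lambda)h'(\pi(\zeta),-z')$. So \eqref{e2.6} yields
\[
J(1)=\int_S|1+\lambda|^{-s}d\sigma\int_{S'}|h'(\eta,-z')|^{-s}d\sigma'(\eta).
\]
The first factor is finite by \eqref{e2.8} and Fatou's lemma, since $s<b+1+a/2\le\kappa$. The induction hypothesis applies to the second.
\end{proof}

For $e\in S$ consider the primitive tripotents that belong to some frame with sum $e$. The stabilizer $K^e$ is transitive on them. Let $\mu_e$ be the invariant probability measure on this set.

\begin{lemma}\label{l2.4}
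Let $\alpha=[r(1+ra/2)]^{-1}$ and $\beta=a\alpha/2$. Then
\begin{align}
\int c\otimes c^*\,d\mu_e(c)&=\alpha\,\Pi_2(e)+\beta\,e\otimes e^*,\label{e2.9}\\
\int\Pi_0(e-c)\,d\mu_e(c)&=\int c\otimes c^*\,d\mu_e(c)+\frac1r\Pi_1(e).\label{e2.10}
\end{align}
\end{lemma}

\begin{proof}
For $r=1$, \eqref{e2.9} holds because $c=e$ and $\alpha+\beta=1$. Let $r\ge2$. The quadratic form $q(x)=\int\ip xc^2d\mu_e(c)$ on $V_e$ is $K^e$-invariant. Since $K^e$ is transitive on frames with sum $e$, the value $q(\sum x_jc_j)$ is a symmetric quadratic polynomial in the $x_j$ that does not depend on the frame. So $q(x)=\alpha|x|^2+\beta\ip xe^2$ for some constants $\alpha,\beta$. The left side of \eqref{e2.9} is symmetric on $V_e$ and vanishes on $Z_1(e)$, so \eqref{e2.9} holds with these constants. Evaluating $q(e)$ and taking the trace, we find
\[
r\alpha+r^2\beta=1,\qquad\Big(r+\frac a2r(r-1)\Big)\alpha+r\beta=1.
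\]
These equations give the stated values.

For a frame with sum $e$ we have $Z_0(e-c_j)=\C c_j\oplus Z_{0j}$ and $\bigoplus_jZ_{0j}=Z_1(e)$. Hence $\sum_j\Pi_0(e-c_j)=\sum_jc_j\otimes c_j^*+\Pi_1(e)$. Averaging over $K^e$ gives \eqref{e2.10}.
\end{proof}

The last lemma expresses the well-known sign of the curvature operator of $G/K$.

\begin{lemma}\label{l2.5}
Define a linear map $\mathcal R$ of $\End Z$ by $\mathcal R(x\otimes y^*)=L(x,y)$. Then $\mathcal R$ is positive semidefinite for the inner product $\tr(AA'^*)$, and $\mathcal R(I)\in\C I$.
\end{lemma}

\begin{proof}
The operator $\mathcal R(I)$ commutes with $K$, so it is scalar. Let $\mathcal K$ be the Killing form of the complexified Lie algebra of $G$. On $\mathfrak k_\C\subset\End Z$ the Hermitian form $\mathcal K(X,Y^*)$ is positive definite. Up to sign, $L(y,x)=L(x,y)^*\in\mathfrak k_\C$ is the bracket of $y\in\mathfrak p^+$ with $\bar x\in\mathfrak p^-$. Invariance of $\mathcal K$ therefore gives a constant $\gamma$ with
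\[
\ip{Xy}x=\gamma\,\mathcal K(X,L(x,y)^*),\qquad X\in\mathfrak k_\C .
\]
Taking $x=y=c$ and $X=L(c,c)$ shows that $\gamma>0$. By linearity, $\tr(XA^*)=\gamma\,\mathcal K(X,(\mathcal RA)^*)$ for all $A\in\End Z$. Now take $X=\mathcal RA$.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}

\noindent We first estimate the derivatives of $P[f]$ along the flat $\{z(t)\}$, and then the transversal derivatives. Fix a frame. For $\epsilon\in\{\pm1\}^r$ put $\epsilon_0=1$ and let $k_\epsilon$ act on $Z_{ij}$ as $\epsilon_i\epsilon_j$. This map is a product of elements $\exp(i\pi L(c_j,c_j))$, so it lies in $K$. It fixes every $z(t)$.

By \eqref{e2.2},
\begin{equation}\label{e3.1}
g_{z(t)}(\zeta)=z(t)+\frac{\Sigma(s)\,q_\zeta(t)}{H_\zeta(t)},\qquad s_j=\sqrt{1-t_j^2},\quad s_0=1,
\end{equation}
where $\Sigma(s)$ acts on $Z_{ij}$ as $s_is_j$. The functions $q_\zeta$ and $H_\zeta$ are polynomials in $t$ whose degrees and coefficients are bounded independently of $\zeta\in S$.

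\begin{lemma}\label{l3.1}
There is $\varepsilon_0\in(0,1)$, depending only on $D$, such that $\varepsilon_0|H_\zeta|\le1/4$ on $(-1,1)^r$ and the following holds. Let $f$ be a polynomial in $(z,\bar z)$ of degree at most $N\ge1$ that is invariant under all $k_\epsilon$. Fix $\zeta\in S$ and put $\Phi(t)=f(g_{z(t)}\zeta)$. Let $t\in(-1,1)^r$ and $m=|H_\zeta(t)|$. Let $J\subset(-1,1)^r$ be a closed cube containing $t$, with sides parallel to the axes and of length $\ell\le\varepsilon_0m/N$. Then $|H_\zeta|\ge m/2$ on $J$, and
\begin{equation}\label{e3.2}
|\partial^\gamma\Phi(t)|\le C_\gamma(N^2/\ell)^{|\gamma|}\max_J|\Phi|.
\end{equation}
\end{lemma}

\begin{proof}
Regard the $s_j$ in \eqref{e3.1} as independent real variables. Then $R=|H_\zeta|^{2N}\Phi$ is a polynomial in $(t,s)$ of degree at most $CN$. Replacing $s_j$ by $\epsilon_js_j$ applies $k_\epsilon$ to the right side of \eqref{e3.1}, so $R$ is even in each $s_j$. After substituting $s_j^2=1-t_j^2$, it is a polynomial in $t$ alone, of degree at most $CN$.

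If $\varepsilon_0$ is small, then $|H_\zeta-H_\zeta(t)|\le m/(2N)$ on the complex polydisc of radius $\ell$ about $t$. This polydisc contains $J$. On it the polynomial $W(w)=\big(H_\zeta(w)\overline{H_\zeta(\bar w)}\big)^N$ satisfies $m^{2N}/4\le|W|\le3m^{2N}$. Cauchy's estimates give
\[
|\partial^\gamma(1/W)(t)|\le C_\gamma\ell^{-|\gamma|}m^{-2N}.
\]
Markov's inequality says that $\max|p'|\le2n^2\ell^{-1}\max|p|$ for a polynomial of degree $n$ on an interval of length $\ell$. Applied in each variable, it gives
\[
|\partial^\gamma R(t)|\le C_\gamma(N^2/\ell)^{|\gamma|}m^{2N}\max_J|\Phi|.
\]
Since $\Phi=R/W$, \eqref{e3.2} follows from the Leibniz rule.
\end{proof}

\begin{proposition}\label{p3.2}
Let $U(t)=P[f](z(t))$. The following estimates hold on $(-1,1)^r$, uniformly for $f$ in bounded subsets of $C^\infty(S)$.
\begin{enumerate}
\item[(i)] $|\partial^\gamma U(t)|\le C$ if $|\gamma|\le b$, and $|\partial^\gamma U(t)|\le C\log\frac{2}{1-\|z(t)\|}$ if $|\gamma|=b+1$.
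\item[(ii)] If $b=0$, then $|\nabla U(t)|\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $f$ smoothly to a cube containing $\oD$. By Jackson's theorem and Markov's inequality, $f=\sum_{N\ge1}f_N$ with polynomials $f_N$ of degree at most $N$ such that $\|f_N\|_{C^2(\oD)}\le C_MN^{-M}$ for every $M$. The constants are uniform on bounded sets. It therefore suffices to treat a polynomial $f$ of degree at most $N$ with $\|f\|_{C^2(\oD)}\le1$, provided that our constants grow at most like a power of $N$.

By \eqref{e2.3}, averaging $f$ over the $k_\epsilon$ does not change $U$, and $U(t)=\int_S\Phi(t)\,d\sigma(\zeta)$. For an averaged $f$, Lemma \ref{l3.1} with $\ell=\varepsilon_0m/N$ gives
\begin{equation}\label{e3.3}
|\partial^\gamma\Phi(t)|\le C_\gamma N^{3|\gamma|}\,m^{-|\gamma|},\qquad m=|H_\zeta(t)|.
\end{equation}
Part (i) follows from Lemma \ref{l2.3}.

Now let $b=0$. After changing the signs of some $c_j$, we may assume $t\in[0,1)^r$. Put $e=\sum c_j$ and $Y=\max_j(1-t_j)=1-\tau$. The tangent space $T_eS=iV_e$ is a real form of $Z$. Hence there is a holomorphic affine function $\Lambda$, with bounded coefficients, whose restriction to $S$ agrees with $f$ to first order at $e$. Since $P[\Lambda]=\Lambda$, we may subtract $\Lambda$ from $f$. We then average over the $k_\epsilon$, which fix $e$. So we may assume that $f$ is invariant and
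\[
|f(\zeta)|\le C|\zeta-e|^2\qquad(\zeta\in S).
\]
All $Z_{0j}$ vanish, so $\Sigma(s)$ has norm at most $2Y$. By \eqref{e3.1}, $|g_{z(t)}\zeta-e|\le CY/m$. Consequently
\begin{equation}\label{e3.4}
|\Phi(t)|\le CY^2/m^2\qquad\text{for all }t\in[0,1)^r.
\end{equation}

Suppose that $Y\le\varepsilon_0m/N$, and take $J=\prod_j[t_j-Y,t_j]\subset[0,1)^r$. On $J$ the quantity $Y$ at most doubles, and $|H_\zeta|\ge m/2$. So \eqref{e3.2} and \eqref{e3.4} give $|\nabla\Phi(t)|\le CN^2Y/m^2$. If instead $Y>\varepsilon_0m/N$, we use \eqref{e3.3}. In both cases
\[
|\nabla\Phi(t)|\le CN^4\,Y^{1/4}\,|H_\zeta(t)|^{-5/4}.
\]
Since $5/4<1+a/2$, Lemma \ref{l2.3} bounds the integral of the right side over $S$ by $CN^4$. This proves (ii).
\end{proof}

\begin{lemma}\label{l3.3}
Let $k\ge0$ and let $\Omega$ be a positive nondecreasing function on $[0,1)$. Suppose that
\[
|\partial_t^\gamma P[f](z(t))|\le C\,\Omega(\|z(t)\|)\qquad(|\gamma|=k),
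\]
uniformly for $f$ in bounded subsets of $C^\infty(S)$. Then $|\nabla^kP[f](z)|\le C\,\Omega(\|z\|)$ on $D$, with the same uniformity.
\end{lemma}

\begin{proof}
We use the restricted root decomposition \cite{He} of the real $K$-module $Z\cong\mathfrak p$:
\[
Z=\mathfrak a\oplus\bigoplus_{\nu>0}\mathfrak p_\nu,\qquad\mathfrak a=\{z(t):t\in\mathbb R^r\}.
\]
The roots $\nu(t)$ are among $t_i\pm t_j$, $2t_j$ and $t_j$, up to sign. For $v\in\mathfrak p_\nu$ there is $X\in\mathfrak k$ with $Xz(t)=\nu(t)v$ for all $t$.

Let $\partial_v$ be the real directional derivative, and put $\widehat Xw(z)=dw(z)(Xz)$. For $w\in C^\infty(D)$, the function $\psi(t)=(\widehat Xw)(z(t))$ equals $\nu(t)(\partial_vw)(z(t))$, so it vanishes on $\ker\nu$. Choose $\xi\perp\ker\nu$ with $\nu(\xi)=1$. Then
\begin{equation}\label{e3.5}
(\partial_vw)(z(t))=\int_0^1(\partial_\xi\psi)\big(t-\theta\nu(t)\xi\big)\,d\theta .
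\end{equation}
The point $t-\theta\nu(t)\xi$ depends linearly on $t$. It lies between $t$ and the reflection of $t$ in $\ker\nu$. That reflection is a signed permutation, so the maximum norm of the point is at most that of $t$.

We show by induction on $j=0,\dots,k$ that, for fixed $v_1,\dots,v_j\in Z$,
\begin{equation}\label{e3.6}
\big|\partial_t^\gamma\big[(\partial_{v_1}\cdots\partial_{v_j}P[f])(z(t))\big]\big|\le C\,\Omega(\|z(t)\|),\qquad|\gamma|=k-j,
\end{equation}
uniformly on bounded sets. The case $j=0$ is the hypothesis. For $j\ge1$, linearity lets us assume that $v_1$ lies in $\mathfrak a$ or in some $\mathfrak p_\nu$. If $v_1\in\mathfrak a$, the case $j-1$ applies directly. Otherwise use \eqref{e3.5} with $v=v_1$ and $w=\partial_{v_2}\cdots\partial_{v_j}P[f]$. Since $\widehat XP[f]=P[\widehat Xf]$ and $[\partial_v,\widehat X]=\partial_{Xv}$,
\[
\widehat Xw=\partial_{v_2}\cdots\partial_{v_j}P[\widehat Xf]-\sum_{i=2}^j\partial_{v_2}\cdots\partial_{Xv_i}\cdots\partial_{v_j}P[f].
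\]
By the case $j-1$, the derivatives of $\psi$ of order $k-j+1$ are bounded by $C\,\Omega$. Differentiating \eqref{e3.5} gives \eqref{e3.6}.

The case $j=k$ is the required bound on $\mathfrak a\cap D$. Apply it to the bounded family of all $K$-translates of $f$ to obtain the bound on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
For tube type, Proposition \ref{p3.2}(ii) and Lemma \ref{l3.3} show that $\nabla u$ is bounded. Since $D$ is convex, (i) follows.

For non-tube type, Proposition \ref{p3.2}(i) and Lemma \ref{l3.3} show that the derivatives of order at most $b$ are bounded and that
\[
|\nabla^{b+1}u(z)|\le C\log\frac2{1-\|z\|}.
\]
Let $z,w\in D$ with $|z-w|\le\delta\le1/2$. Integrate this bound along the three segments joining $z$, $(1-\delta)z$, $(1-\delta)w$ and $w$. Each contributes $O(\delta\log(1/\delta))$, which proves (ii).

For $f=|\ip\zeta c|^2$, Proposition \ref{p2.1} and Lemma \ref{l2.3} give
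\[
\frac{\partial^2u(wc)}{\partial w\,\partial\bar w}\Big|_{w=0}=\kappa^2\int_S|\lambda|^4d\sigma-\kappa\int_S|\lambda|^2d\sigma=\frac{\kappa-1}{\kappa+1}.
\]
This is nonzero unless $D$ is the disc, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{t1.2}}

\noindent We prove first that the complex Hessian vanishes at the origin. Since $D$ is convex, $u(\rho\,\cdot)\to u$ in $C^k(\oD)$ as $\rho\uparrow1$ whenever $u\in C^k(\oD)$. So the restriction of $u$ to a face is of class $C^k$, and its derivatives are the restrictions of those of $u$.

\begin{theorem}\label{t4.1}
Let $D$ be of tube type, let $u\in C^1(\oD)$ be invariant harmonic, and put $f=u|_S$. Then $A_f\in\C I$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the $K$-invariant space of functions $\ip{T\zeta}\zeta$ on $S$, with $T\in\End Z$. For tube type, $S$ is a compact symmetric space and the representation of $K$ on $L^2(S)$ is multiplicity free \cite[Chapter XII]{FK}. Hence $\mathcal E$ is a sum of isotypic components. The orthogonal projection of $f$ onto $\mathcal E$ is therefore
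\[
\phi=\int_K\chi(k)\,f\circ k\,dk,
\]
where $\chi$ is a finite linear combination of characters. Write $\phi(\zeta)=\ip{T\zeta}\zeta$. Then $A_f=A_\phi$, and
\[
v=\int_K\chi(k)\,u\circ k\,dk
\]
is an invariant harmonic function in $C^1(\oD)$ with $v|_S=\phi$.

Let $c_1,\dots,c_r$ be any frame, with sum $e$. Let $c$ be one of the $c_j$ and put $c'=e-c$. By Proposition \ref{p2.2}, $w\mapsto v(c'+wc)$ is harmonic in the unit disc. Its values for $|w|=1$ are given by $\phi$, so
\[
v(c'+wc)=\ip{Tc'}{c'}+\ip{Tc}c+w\ip{Tc}{c'}+\bar w\ip{Tc'}c,\qquad|w|\le1.
\]
Let $\partial v(e)$ be the complex linear part of the differential of $v$ at $e$. Applying $\partial/\partial w$ at $w=1$, we get
\[
\partial v(e)\,c_j=\ip{Tc_j}e-\ip{Tc_j}{c_j},\qquad1\le j\le r.
\]
Summing over $j$ and using the linearity of $\partial v(e)$,
\[
\sum_{j=1}^r\ip{Tc_j}{c_j}=\phi(e)-\partial v(e)\,e .
\]
Thus the left side is the same for all frames with sum $e$, and so it equals its average over $K^e$. Since $\Pi_2(e)=I$, \eqref{e2.9} gives
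\begin{equation}\label{e4.1}
\sum_{j=1}^r\ip{Tc_j}{c_j}=r\alpha\tr T+r\beta\,\phi(c_1+\dots+c_r)
\end{equation}
for every frame.

The left side of \eqref{e4.1} does not change when each $c_j$ is replaced by $e^{i\theta_j}c_j$. Since $\beta>0$, it follows that
\[
\phi\Big(\sum_je^{i\theta_j}c_j\Big)=\phi\Big(\sum_jc_j\Big).
\]
For tube type, given $e\in S$, every point of $S$ has the form $\sum e^{i\theta_j}c_j$ for some frame with sum $e$ \cite[Section X.2]{FK}. Hence $\phi$ is constant. Then $A_f=A_\phi$ commutes with $K$, so it is scalar.
\end{proof}

For non-tube type we need the following case of Graham's argument.

\begin{lemma}\label{l4.2}
Let $n\ge2$ and let $v\in C^{n-1}(\overline{B_n})$ be invariant harmonic, with $\omega_{n-1}(v,\delta)=o(\delta\log(1/\delta))$. Then
\[
\int_{\partial B_n}v(\eta)\,(n\,\eta\otimes\eta^*-I)\,d\sigma(\eta)=0 .
\]
\end{lemma}

\begin{proof}
The entries of $n\,\eta\otimes\eta^*-I$ are spherical harmonics of bidegree $(1,1)$. So it suffices to show that the component $\phi$ of $v|_{\partial B_n}$ of that bidegree vanishes. The function $P[\phi]$ is an average of unitary translates of $v$ against a multiple of a character. It therefore has the same regularity as $v$.

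By Folland's formula \cite{Fo}, $P[\phi](\rho\eta)=C\,\Psi(\rho)\phi(\eta)$ for $|\eta|=1$, where $C>0$ and $\Psi(\rho)=\rho^2F(1,1;n+2;\rho^2)$. Euler's integral gives
\[
\frac{d^k}{dx^k}F(1,1;n+2;x)=(n+1)\,k!\int_0^1\frac{s^k(1-s)^n}{(1-sx)^{k+1}}\,ds .
\]
As $x\uparrow1$, this is bounded for $k<n$ and is asymptotic to $(n+1)!\log\frac1{1-x}$ for $k=n$. Hence $\Psi^{(n-1)}(1)-\Psi^{(n-1)}(1-\delta)$ is asymptotic to a positive multiple of $\delta\log(1/\delta)$. The hypothesis forces $\phi=0$.
\end{proof}

\begin{theorem}\label{t4.3}
Let $b\ge1$ and let $u\in C^b(\oD)$ be invariant harmonic, with $\omega_b(u,\delta)=o(\delta\log(1/\delta))$. Put $f=u|_S$. Then $A_f\in\C I$.
\end{theorem}

\begin{proof}
Let $c'$ be a tripotent of rank $r-1$. By Proposition \ref{p2.2} and Lemma \ref{l4.2} with $n=b+1$,
\begin{equation}\label{e4.2}
\int f(c'+c)\,\big[(b+1)\,c\otimes c^*-\Pi_0(c')\big]\,dc=0,
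\end{equation}
where $dc$ is normalized surface measure on the unit sphere of $Z_0(c')$.

The group $K$ is transitive on the pairs $(c',c)$ that occur here. The invariant probability measure on these pairs can be obtained by choosing first $c'$ and then $c$ according to $dc$. It can also be obtained by choosing first $\zeta=c'+c$ according to $\sigma$ and then $c$ according to $\mu_\zeta$. Averaging \eqref{e4.2} over $c'$ and using Lemma \ref{l2.4}, we obtain
\[
\int_Sf(\zeta)\Big[b\beta\,\zeta\otimes\zeta^*+b\alpha\,\Pi_2(\zeta)-\frac1r\Pi_1(\zeta)\Big]d\sigma(\zeta)=0 .
\]
Since $Z_0(\zeta)=0$, we have $\Pi_2(\zeta)=L(\zeta,\zeta)-I$ and $\Pi_1(\zeta)=2I-L(\zeta,\zeta)$. Therefore
\[
\Big[b\beta+\Big(b\alpha+\frac1r\Big)\mathcal R\Big]A_f\in\C I .
\]
By Lemma \ref{l2.5} and $b\beta>0$, the operator in brackets is invertible and maps $\C I$ onto itself. Hence $A_f\in\C I$.
\end{proof}

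\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $g\in G$. Since $g$ is holomorphic near $\oD$, the invariant harmonic function $u\circ g$ satisfies the same regularity hypothesis as $u$. In case (ii) we use here that the derivatives of $u$ of order less than $b$ are Lipschitz, because $D$ is convex. By Theorem \ref{t4.1} or Theorem \ref{t4.3}, together with Proposition \ref{p2.1}, the complex Hessian of $u\circ g$ vanishes at $0$. So the complex Hessian of $u$ vanishes at $g0$. As $G$ is transitive on $D$, the function $u$ is pluriharmonic.
\end{proof}

\section{Remarks on Smooth Data and Reducible Domains}

\noindent Theorems \ref{t1.2} and \ref{t1.3} together give the exact regularity of the solution with any smooth datum.

\begin{corollary}
Let $D$ be irreducible, let $f\in C^\infty(S)$, and suppose that $u=P[f]$ is not pluriharmonic.
\begin{enumerate}
\item[(i)] For tube type, $u\in C^{0,1}(\oD)\setminus C^1(\oD)$.
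\item[(ii)] For non-tube type, $u\in C^b(\oD)$ and
\[
0<\limsup_{\delta\to0}\frac{\omega_b(u,\delta)}{\delta\log(1/\delta)}<\infty .
\]
\end{enumerate}
\end{corollary}

On a product of two or more domains, the product of a holomorphic linear function of one factor and an antiholomorphic linear function of another is invariant harmonic. It is smooth and not pluriharmonic. So the most one can ask for is pluriharmonicity in each factor, as in the theorem of Li and Simon \cite{LS} for the polydisc.

\begin{corollary}
Let $D=D_1\times\dots\times D_m$ with each $D_i$ irreducible, and let $k=1+\max_ib(D_i)$. A function $u\in C^k(\oD)$ is invariant harmonic if and only if it is pluriharmonic in each factor separately. Unless $D$ is a polydisc, this fails for the class $C^{k-1,\theta}(\oD)$, for every $\theta\in(0,1)$.
\end{corollary}

\begin{proof}
Since $\Delta_D=\sum\Delta_{D_i}$, separately pluriharmonic functions are invariant harmonic. Conversely, Furstenberg's theorem applies to $D$ as in Proposition \ref{p2.1}. It represents $u$ as the integral of $u|_S$ against the product of the Poisson--Szeg\H{o} kernels of the factors. So $u$ is invariant harmonic in each factor, and Theorem \ref{t1.2} applies.

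If $D$ is not a polydisc, some factor other than the disc has $b=k-1$. The function in Theorem \ref{t1.3}(iii) on that factor is the required counterexample.
\end{proof}

\end{document}
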